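\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Gnp}{\mathcal{G}(n,p)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Bin}{\mathrm{Bin}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of Correct Consensus for Asynchronous\\ Majority Dynamics on Binomial Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In asynchronous majority dynamics, every node of a network has a private signal that is correct with probability $\frac12+\delta$. Nodes are selected one at a time at random, and each announces the majority opinion of its neighbours, using its signal in case of a tie. Mohan and Pra{\l}at proved that on $\Gnp$, with $p=o(1)$ above the connectivity threshold, this leads to a correct consensus within $\bigo(n\log^2 n/\log\log n)$ rounds with high probability. For $np\gg\log n$ they showed that it happens at the time $\hat T$ when the last node is first selected. We give a short, elementary proof that treats all these values of $p$ at once. It shows that the process terminates exactly at $\hat T=(1+o(1))n\log n$ throughout the range, which answers a question of theirs.
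\end{abstract}

\section{Introduction}

A group of people who each know a little can end up collectively right or collectively wrong, depending on who listens to whom. Feldman, Immorlica, Lucier and Weinberg~\cite{FILW} introduced \emph{asynchronous majority dynamics} as a simple model of this. Agents start out silent, speak in a random order, and repeat what most of their neighbours currently say. On a complete graph everybody copies the first speaker, who may well be mistaken. On a sparse, well-connected graph one hopes that many independent signals are heard before copying takes over, and that the majority they form then corrects everyone else.

Mohan and Pra{\l}at~\cite{MP} confirmed this for binomial random graphs. Their analysis has two opening phases, each with its own auxiliary process, followed by different arguments for two ranges of the edge probability. In this paper we analyze the original process directly, with one argument for both ranges.

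\subsection{The Model}

Let $G=(V,E)$ be a graph on $n$ nodes and fix $\delta\in(0,1/2)$. We write $+1$ for the correct opinion, $-1$ for the wrong one, and $0$ for silence. (In~\cite{MP} these are $1$, $0$ and $\perp$.) The private signals $X(v)\in\{+1,-1\}$ are independent, with $\Prob(X(v)=+1)=1/2+\delta$.

The opinion held by $v$ at time $t$ is denoted by $C^t(v)$, and $C^0(v)=0$ for all $v$. In round $t\ge1$ a node $v^t$ is selected uniformly at random, independently of the graph, the signals and the other selections. It \emph{announces}
\[
C^t(v^t)=
\begin{cases}
+1 & \text{if } \sum_{w\in N(v^t)}C^{t-1}(w)>0,\\
-1 & \text{if } \sum_{w\in N(v^t)}C^{t-1}(w)<0,\\
X(v^t) & \text{otherwise},
\end{cases}
\]
where $N(v)$ is the set of neighbours of $v$. All other nodes keep their opinions. An announcement of $-1$ is called a \emph{mistake}.

The process \emph{terminates} in the last round in which some $C^t(v)$ changes. This cannot be earlier than $\hat T$, the first time by which every node has been selected.

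\subsection{Our Results}

We show that on sparse connected random graphs this trivial lower bound is attained.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1/2)$. Suppose that $p=p(n)\ll1$ and $np-\log n\to\infty$. Then, asymptotically almost surely (a.a.s.), asynchronous majority dynamics on $\Gnp$ terminates exactly at time $\hat T$, with every node holding the correct opinion. In particular, for any $\omega=\omega(n)\to\infty$, a.a.s.\ it terminates within $n(\log n+\omega)$ rounds.
\end{theorem}

Theorem~\ref{thm:main} contains both parts of the main result of~\cite{MP}. Their Theorem~1.1 is the case $np\gg\log n$. Their Theorem~1.2 covers the remaining range, with the bound $\bigo(n\log^2n/\log\log n)$ on the number of rounds, and they ask whether termination occurs at $\hat T$ there too. (We use the numbering of the arXiv version.)

Neither assumption on $p$ can be dropped. If $np-\log n$ is bounded above, then with probability bounded away from zero some isolated node has the wrong signal. If $p$ is a positive constant, then a wrong consensus has probability bounded away from zero, by a short separate argument~\cite[Theorem~1.3]{MP} that we do not repeat.

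\paragraph{Where the proof becomes simpler.}
The only outside results we use are the inequalities of Chernoff and Azuma and the coupon collector theorem. The savings come from three places.
\begin{itemize}
\item One submartingale replaces the first two phases of~\cite{MP}, along with their auxiliary processes and their count of repeated selections. A parity argument replaces the binomial estimates in their appendix, and it works for all $\delta$.
\item One standard estimate on edge counts, used twice, replaces the union bounds over families of sets in their Propositions~3.8 and~3.10.
\item We wait only until most neighbours of each node of large degree have been selected, rather than until all nodes have. This takes $\bigo(n)$ rounds instead of $\Theta(n\log n)$. The resulting argument is fast enough to reach $\hat T$, so the case $np\gg\log n$ needs no proof of its own.
\end{itemize}

\subsection{Future Directions}

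Two other questions from~\cite{MP} remain natural next steps.
\begin{itemize}
\item Is a correct consensus reached on the first connected graph of the random graph process? Our first phase uses the independence of the edges, so it does not apply as written.
\item What is the final state on the giant component below the connectivity threshold? Proposition~\ref{prop:few} shows that only $o(n)$ nodes ever make a mistake whenever $1\ll np\ll n$, but it does not say which of them stay wrong.
\end{itemize}

\subsection{Related Work}

The closest work is~\cite{MP}, and although we use none of its results, we keep several of its ideas. These are to expose edges only between nodes that have spoken, to maintain a supermajority up to a stopping time, to examine the first $s$ nodes that make a mistake after a given round, to set aside nodes of small degree, and to shrink the set of wrong nodes in successive batches of rounds.

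Feldman et al.~\cite{FILW} proved correct consensus on sufficiently good expanders of bounded degree, and Bahrani et al.~\cite{BIMW} proved that a correct majority is reached on preferential attachment trees. Using edge distribution to turn a majority into a consensus is a familiar step. It appears in~\cite{FILW} and, for synchronous updates, in the work of Mossel, Neeman and Tamuz~\cite{MNT} and of Zehmakan~\cite{Z}. In~\cite{Z} it gives a geometric decay of the minority like the one in our third phase.

Lemma~\ref{lem:vote} below is a form of Condorcet's jury theorem. Wan, Xia, Li and Moscibroda~\cite{WXLM} use a related lemma to maintain a correct majority on $\Gnp$, in a model where each node speaks once and counts its own signal as a vote. The two properties of $\Gnp$ in Subsection~\ref{sec:graph} are of a standard kind (see~\cite{B,KS}), and we prove them in full.

\section{Preliminaries}

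\subsection{Notation}

The random graph $\Gnp$ has $n$ nodes, and each pair is an edge independently with probability $p$. An event holds a.a.s.\ if its probability tends to $1$ as $n\to\infty$, and $f\ll g$ means $f=o(g)$. Logarithms are natural, implied constants may depend on $\delta$, and $n$ is assumed to be large. Throughout,
\[
d=np \qquad\text{and}\qquad m=\lfloor n/d^{1/3}\rfloor .
\]
When $1\ll d\ll n$, we have $1\ll m\ll n$ and $pm\sim d^{2/3}$. For sets $A,B\subseteq V$, not necessarily disjoint, let $e(A,B)=\sum_{v\in A}|N(v)\cap B|$.

\subsection{Concentration Tools}

Let $Z$ be a binomial random variable with mean $\mu>0$, and let $\lambda\ge0$. Chernoff's bound~\cite[Theorem~2.1]{JLR} states that $\Prob(Z\ge\mu+\lambda)\le e^{-\mu\varphi(\lambda/\mu)}$, where $\varphi(x)=(1+x)\log(1+x)-x$, and that $\Prob(Z\le\mu-\lambda)\le e^{-\lambda^2/(2\mu)}$. Both $\varphi(x)$ and $x^2/2$ are at least $\frac x2\log(1+x)$ for $x\ge0$, so
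\begin{equation}\label{eq:chernoff}
\Prob(|Z-\mu|\ge\lambda)\le 2\,(1+\lambda/\mu)^{-\lambda/2}.
\end{equation}
Azuma's inequality~\cite{A} states that a submartingale with $Z_0=0$ and $|Z_t-Z_{t-1}|\le c$ satisfies
\begin{equation}\label{eq:azuma}
\Prob(Z_t\le-\lambda)\le\exp\big(-\lambda^2/(2c^2t)\big).
\end{equation}
The coupon collector theorem~\cite{ER} gives, for any $\omega\to\infty$,
\begin{equation}\label{eq:coupon}
n(\log n-\omega)<\hat T\le n(\log n+\omega)\qquad\text{a.a.s.}
\end{equation}
We also use repeatedly that $k$ given nodes are all missed by the selections of $\ell$ given rounds with probability $(1-k/n)^\ell\le e^{-k\ell/n}$.

\subsection{Two Properties of the Random Graph}\label{sec:graph}

\begin{lemma}\label{lem:edges}
Suppose that $d\ge1$. Then a.a.s.\ all sets $A,B\subseteq V$ satisfy
\[
\big|e(A,B)-p|A||B|\big|\le10\sqrt d\,|A\cup B| .
\]
\end{lemma}

\begin{proof}
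The number $f(U)$ of edges inside a set $U$ of size $u\ge2$ is binomial with mean $\mu=p\binom u2\le du^2/(2n)$. For $\lambda=4\sqrt d\,u$, Bernoulli's inequality gives $(1+\lambda/\mu)^{\sqrt d}\ge 8n/u$. By~\eqref{eq:chernoff}, the probability that $|f(U)-\mu|\ge\lambda$ for some $U$ is therefore at most
\[
\sum_{u=2}^n\Big(\frac{en}u\Big)^u\cdot2\Big(\frac u{8n}\Big)^{2u}
\le\frac2n\sum_{u\ge2}u\Big(\frac e{64}\Big)^u=o(1).
\]
So a.a.s.\ $|f(U)-p|U|^2/2|\le5\sqrt d\,|U|$ for all $U$. It remains to note that
\[
e(A,B)=f(A\cup B)+f(A\cap B)-f(A\setminus B)-f(B\setminus A),
\]
and that the same combination of the values $p|U|^2/2$ equals $p|A||B|$.
\end{proof}

Call a node \emph{small} if its degree is at most $d/100$, and \emph{large} otherwise. Let $R$ be the set of small nodes together with their neighbours.

\begin{lemma}\label{lem:small}
Suppose that $d-\log n\to\infty$. Then a.a.s.\ there are no isolated nodes, $|R|\le n^{1/5}$, and no two small nodes are adjacent or have a common neighbour.
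\end{lemma}

\begin{proof}
The expected number of isolated nodes is at most $ne^{1-d}=o(1)$. Let $Z\sim\Bin(n-3,p)$. By Markov's inequality,
\[
q:=\Prob(Z\le d/100)\le e^{0.03d}\,\E e^{-3Z}\le e^{0.03d-0.95(d-3)}\le e^{-0.9d}.
\]
Hence $\E|R|\le ndq=o(n^{1/5})$. The two ends of a given path with one or two edges send independent numbers of edges to the nodes off the path. So the expected number of such paths with both ends small is at most $(n^2p+n^3p^2)q^2\le2nd^2e^{-1.8d}=o(1)$. All three claims now follow from Markov's inequality.
\end{proof}

\section{Sparse Random Graphs}

\paragraph{Overview.} The proof of Theorem~\ref{thm:main} has three phases.
\begin{itemize}
\item \textbf{Phase 1.} In the first $m$ rounds almost every speaker is new, and so hears a random sample of the opinions. This gives the correct opinion a lead of $\delta m$.
\item \textbf{Phase 2.} Such a lead cannot be overturned, whatever the later order of selection. At most $2m$ nodes ever make a mistake.
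\item \textbf{Phase 3.} The number of large nodes with a mistake still ahead of them falls much faster than the number of silent nodes. All mistakes are therefore repaired before the last node speaks.
\end{itemize}

\subsection{Phase 1: A Lead at Time $m$}

Let $M_t=\sum_{v\in V}C^t(v)$ be the \emph{lead} of the correct opinion at time $t$.

\begin{proposition}\label{prop:lead}
Suppose that $1\ll d\ll n$. Then a.a.s.\ $M_m\ge\delta m$.
\end{proposition}

The reason is that a new speaker amplifies a bias of $\delta$ among the existing opinions.

\begin{lemma}\label{lem:vote}
Let $0<p\le1/2$, and let $a,b\ge0$ be integers with $a-b\ge\delta(a+b)$. Let $P\sim\Bin(a,p)$, $Q\sim\Bin(b,p)$ and a signal $X$ be independent. Let $\xi$ be the sign of $P-Q$ if $P\ne Q$, and let $\xi=X$ otherwise. Then $\E\xi\ge1.3\,\delta$.
\end{lemma}

\begin{proof}
Put $\rho=(1+\delta)/(1-\delta)$, so that $a\ge\rho b$. For $0\le j<i\le b$,
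\[
\frac{\Prob(P=i,\,Q=j)}{\Prob(P=j,\,Q=i)}
=\frac{\binom ai\binom bj}{\binom aj\binom bi}
=\prod_{l=j}^{i-1}\frac{a-l}{b-l}\ge\rho^{\,i-j},
\]
while for $i>b$ the event in the denominator is impossible. Condition on the unordered pair $\{P,Q\}$.
\begin{itemize}
\item If $P-Q$ is odd, the odds in favour of $\xi=+1$ are at least $\rho$. So $\xi$ has mean at least $(\rho-1)/(\rho+1)=\delta$.
\item If $P-Q$ is even and nonzero, the odds are at least $\rho^2$. So $\xi$ has mean at least $(\rho^2-1)/(\rho^2+1)=2\delta/(1+\delta^2)\ge1.6\,\delta$.
\item If $P=Q$, then $\xi$ has mean $\E X=2\delta$.
\end{itemize}
Since $P+Q\sim\Bin(a+b,p)$, the difference $P-Q$ is even with probability $\frac12\big(1+(1-2p)^{a+b}\big)\ge\frac12$. Thus $\E\xi\ge(\delta+1.6\,\delta)/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lead}]
Let $\F_t$ record the selections $v^1,\dots,v^t$, the signals of these nodes, and the subgraph they induce. Silent nodes influence nobody, so $\F_t$ determines the process up to time $t$. Put $t_0=\delta/(4p)$, and note that $1\ll t_0\le m$. Let $\sigma$ be the first time $t\ge t_0$ with $M_t<\delta t$, or $\infty$ if there is none. We claim that
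\begin{equation}\label{eq:drift}
\E[M_{t+1}-M_t\mid\F_t]\ge1.2\,\delta\qquad\text{whenever } t<\min\{\sigma,m\}.
\end{equation}

Suppose that $a$ nodes hold $+1$ and $b$ nodes hold $-1$ at time $t$, so $a-b=M_t$ and $a+b\le t$. If $v^{t+1}$ has not been selected before, then its signal and its edges are independent of $\F_t$. Hence $M_{t+1}-M_t$ is distributed as the variable $\xi$ defined in Lemma~\ref{lem:vote}. For $t\ge t_0$ we have $a-b\ge\delta t\ge\delta(a+b)$, and the lemma gives $\E\xi\ge1.3\,\delta$. For $t<t_0$ we have $\Prob(\xi\ne X)\le\Prob(P+Q>0)\le pt\le\delta/4$, and so $\E\xi\ge2\delta-\delta/2\ge1.3\,\delta$. The remaining possibility, that $v^{t+1}$ has been selected before, has probability at most $m/n=o(1)$ and lowers the lead by at most $2$. This proves~\eqref{eq:drift}.

It follows that $Z_t=M_{\min\{t,\sigma\}}-1.2\,\delta\min\{t,\sigma\}$, for $0\le t\le m$, is a submartingale. It starts at $0$ and its increments are at most $3$ in absolute value. If $\sigma=t$, then $Z_t<-\delta t/5$. So by~\eqref{eq:azuma},
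\[
\Prob(M_m<\delta m)\le\Prob(\sigma\le m)\le\sum_{t\ge t_0}e^{-\delta^2t/450}=o(1).\qedhere
\]
\end{proof}

\subsection{Phase 2: Few Nodes Ever Make a Mistake}

\begin{proposition}\label{prop:few}
Suppose that $1\ll d\ll n$. Then a.a.s.\ at most $2m$ nodes make a mistake during the entire process.
\end{proposition}

\begin{proof}
Assume the conclusions of Lemma~\ref{lem:edges} and Proposition~\ref{prop:lead}. The rest of the argument is deterministic. At most $m$ nodes make a mistake in the first $m$ rounds, so it suffices to show that fewer than $s=\lceil\delta m/4\rceil$ nodes make one afterwards. Suppose not, and let $S$ consist of the first $s$ distinct nodes to make a mistake after round $m$. Let $V_+$ and $V_-$ be the sets of nodes holding $+1$ and $-1$ at time $m$.

Take $v\in S$, and let $t$ be the round of its first mistake after round $m$. No node $w\notin S$ has made a mistake in rounds $m+1,\dots,t-1$, so $C^{t-1}(w)\ge C^m(w)$. For $w\in S$ we trivially have $C^{t-1}(w)\ge C^m(w)-2$. As $v$ announces $-1$ in round $t$,
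\[
0\ge\sum_{w\in N(v)}C^{t-1}(w)\ge|N(v)\cap V_+|-|N(v)\cap V_-|-2|N(v)\cap S| .
\]
Sum over $v\in S$ and apply Lemma~\ref{lem:edges}. Each of the sets $S,V_+,V_-$ has size at most $m$, and $|V_+|-|V_-|\ge\delta m$, so
\[
0\ge e(S,V_+)-e(S,V_-)-2e(S,S)\ge ps(\delta m-2s)-60\sqrt d\,m .
\]
But $ps(\delta m-2s)\sim\delta^2d^{2/3}m/8\gg\sqrt d\,m$, a contradiction.
\end{proof}

\subsection{Phase 3: All Mistakes Are Repaired Before $\hat T$}

From now on $p$ is as in Theorem~\ref{thm:main}. Put $K=1000$ and $J=\lceil\log n/(5K)\rceil$. For $j\ge0$, \emph{window $j$} consists of rounds $jKn+1,\dots,(j+1)Kn$. Let $W_j$ be the set of large nodes that make a mistake in window $j$ or in any later window. Thus $W_0\supseteq W_1\supseteq\cdots$.

\begin{proposition}\label{prop:decay}
A.a.s.\ $|W_j|\le2me^{-5Kj}$ for all $0\le j\le J$. In particular, a.a.s.\ $W_J=\emptyset$.
\end{proposition}

\begin{proof}
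Fix the graph, a window, and a node of degree $k>d/100$. The probability that at least $k/4$ of its neighbours are missed in this window is at most $2^ke^{-Kk/4}\le e^{-2d}\le n^{-2}$. So a.a.s., in each window $j<J$, every large node has fewer than a quarter of its neighbours missed. Assume this, together with the conclusions of Lemmas~\ref{lem:edges} and~\ref{lem:small} and Proposition~\ref{prop:few}. Then $|W_j|\le|W_0|\le2m$ for all $j$.

Let $j<J$, and let $v\in W_{j+1}$ have degree $k$. This node makes a mistake after window $j$, and at that moment at least $k/2$ of its neighbours do not hold $+1$. Fewer than $k/4$ of these were missed in window $j$, and at most one is small. Each of the others is large and has spoken since window $j$ began, and its latest announcement was a mistake. It therefore belongs to $W_j$. So $v$ has at least $k/4-1\ge d/500$ neighbours in $W_j$. Since $W_{j+1}\subseteq W_j$, Lemma~\ref{lem:edges} gives
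\[
\frac d{500}\,|W_{j+1}|\le e(W_j,W_j)\le\big(2pm+10\sqrt d\big)|W_j|=\bigo(d^{2/3})\,|W_j| .
\]
As $d\to\infty$, we get $|W_{j+1}|\le e^{-5K}|W_j|$, and the bound follows by induction. Finally, $|W_J|\le2m/n<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T=\lfloor n\log n-\frac16n\log d\rfloor$, and let $T_i=\lfloor\frac i4n\log n\rfloor$ for $i=1,2,3$. Since $d\le n$, we have $JKn\le T_1<T_2<T_3\le T$. By~\eqref{eq:coupon}, a.a.s.\ $T<\hat T$. We will show that a.a.s.\ no node holds $-1$ at any time from $T$ on. Then every node holds $+1$ from time $\hat T$ on, so the process terminates exactly at $\hat T$. The bound on the number of rounds follows from~\eqref{eq:coupon}.

\emph{Large nodes.} For $j<J$, let $F_j\subseteq W_j$ be the set of large nodes that make a mistake in window $j$ itself. This set is independent of the selections made after window $j$. Consider the event that $|F_j|\le2me^{-5Kj}$ and some node of $F_j$ is missed in rounds $(j+1)Kn+1,\dots,T$. The probability that it occurs for some $j<J$ is at most
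\[
\sum_{j<J}2me^{-5Kj}\cdot e^{(j+1)K-T/n}=\bigo\big(me^{-T/n}\big)=\bigo(d^{-1/6})=o(1).
\]
Combine this with Proposition~\ref{prop:decay}. A.a.s.\ no large node makes a mistake after round $T_1$, and every large node that ever makes a mistake is selected again, after its last one, by time $T$. So no large node holds $-1$ from time $T$ on.

\emph{Small nodes.} Condition on a graph with the properties in Lemma~\ref{lem:small}. With probability $1-\bigo(n^{1/5}\cdot n^{-1/4})=1-o(1)$, every node of $R$ is selected in rounds $T_1+1,\dots,T_2$ and again in rounds $T_2+1,\dots,T_3$. The neighbours of a small node are large and lie in $R$, so by the previous paragraph they all hold $+1$ from time $T_2$ on. Each small node has at least one neighbour, so it announces $+1$ whenever it is selected after round $T_2$. Hence all small nodes hold $+1$ from time $T_3\le T$ on.
\end{proof}

\end{document}
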